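\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Non-linear exchange dynamics on matroids]{Entropy production and
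convergence to equilibrium for non-linear exchange dynamics on matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann-type equation for a population of independent sets
of a matroid which pass single elements to one another. For every matroid
of rank $r$ on $n$ elements, and every initial law whose marginals lie in
$1-\delta$ times the matroid polytope, the solution converges
exponentially fast to the maximum entropy law with the same marginals, at
rate at least $(5r)^{-30/\delta}/n$. This follows from a non-linear
modified logarithmic Sobolev inequality and needs no assumption of low
density or weak dependence. The order $1/\delta$ of the exponent is
optimal, already for forests, and no other symmetric collision rule
improves it. We also show that a population of polynomial size is enough
to sample from the limit.
\end{abstract}
\maketitle

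\section{Introduction}

This paper concerns the speed at which quadratic dynamical systems on
combinatorial state spaces reach equilibrium. Such a system describes a
large population whose members collide in pairs and redistribute their
constituents. The Boltzmann equation, genetic recombination and the
crossover step of a genetic algorithm are all of this kind. Collisions
conserve the frequency of each constituent, so the expected limit is the
law of maximal entropy with the initial frequencies. The dynamics finds
this law without being given its parameters.

Rabinovich, Sinclair and Wigderson \cite{RSW92} proposed these systems as
non-linear counterparts of rapidly mixing Markov chains. The basic problem
since then has been to decide which of them converge in polynomial time.
The known positive answers concern product measures, matchings in trees,
and spin systems at high temperature or low density. Hard constraints are a
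particular obstacle, because they can block the very collisions that would
relax them. We solve the problem for the independent sets of an arbitrary
matroid, at any fixed distance from the rank constraints. The corresponding
linear problem was solved in \cite{ALOV19}. In the non-linear setting, to
our knowledge, even convergence without a rate was unknown for the forests
of a graph.

\subsection{The model and main results}

Let $M$ be a matroid on a set $E$ of $n$ elements, with family of
independent sets $\cI$, rank function $\rk$ and rank $r\ge1$. We say that
$e$ is \emph{vacant} in $I$ if $I$ belongs to
\[
 \cI_e=\{I\in\cI:\ e\notin I,\ I+e\in\cI\}.
\]
For a probability law $p$ on $\cI$, the marginals and the vacancy
probabilities are
\[
 x_e(p)=p(\{I:e\in I\}),\qquad q_e(p)=p(\cI_e).
\]
Two sets drawn independently from $p$ collide at an element $e$ as follows:
if $e$ belongs to one of them and is vacant in the other, it changes hands.
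Letting this happen at rate one for each $e$ gives the \emph{exchange
dynamics}
\begin{equation}\label{e:master}
 \dot p_t=p_tQ(p_t),\qquad
 Q(p)_{I,I+e}=x_e(p),\quad Q(p)_{I+e,I}=q_e(p)\quad(I\in\cI_e),
\end{equation}
where the other off-diagonal rates vanish and the rows of $Q(p)$ sum to
zero. Up to a factor $n$ in time, this is the continuous-time single-site
dynamics of \cite{CS24,ACCMS26}, with a matroid as the constraint. The
marginals are conserved, since $\dot x_e=x_eq_e-q_ex_e=0$.

\begin{definition}[Slack]
Let $\delta\in(0,1)$. A vector $x\in(0,\infty)^E$ \emph{has slack $\delta$}
if
\[
 x(S):=\sum_{e\in S}x_e\le(1-\delta)\rk(S)\qquad\text{for all }S\subseteq E.
\]
\end{definition}

Positivity is no restriction, as elements with marginal zero never appear
and can be deleted. Every interior point of the matroid polytope has some
slack. For \emph{activities} $\lambda\in[0,\infty)^E$ we write
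$\lambda^I=\prod_{e\in I}\lambda_e$ and define the Gibbs measure
\[
 \mu_\lambda(I)=\frac{\lambda^I}{Z(\lambda)},\qquad
 Z(\lambda)=\sum_{I\in\cI}\lambda^I.
\]
If $x$ has slack, the law of maximal entropy with marginals $x$ is
$\mu=\mu_{\lambda^*}$ for a unique $\lambda^*\in(0,\infty)^E$. The relative
entropy $H(p|\mu)$ decreases along \eqref{e:master} at the rate
\[
 \cD(p)=\sum_{e\in E}\sum_{I\in\cI_e}
 \Theta\bigl(x_e\,p(I),\,q_e(p)\,p(I+e)\bigr),
 \qquad \Theta(a,b)=(a-b)\log\frac ab .
\]
Our main result is a linear inequality between these two quantities.

\begin{theorem}\label{thm:main}
Let $x$ have slack $\delta$, let $\mu=\mu_{\lambda^*}$ be the maximum
entropy law with marginals $x$, and put
\begin{equation}\label{e:theta}
 \theta=(5r)^{-10/\delta},\qquad \alpha=\frac{\theta^3}{\log|\cI|}.
\end{equation}
\begin{itemize}
\item[(i)] The activities satisfy $x_e\le\lambda^*_e\le x_e/\theta$ for all
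$e\in E$.
\item[(ii)] Every law $p$ with full support and marginals $x$ satisfies the
\emph{non-linear modified logarithmic Sobolev inequality}
\[
 \alpha\,H(p|\mu)\le\cD(p).
\]
\item[(iii)] For every initial law $p_0$ with marginals $x$, whatever its
support, the solution of \eqref{e:master} satisfies
\[
 H(p_t|\mu)\le\exp(-\alpha t)\,H(p_0|\mu).
\]
In particular $\mu$ is the only stationary law with marginals $x$.
\end{itemize}
\end{theorem}

We will see that $H(p_0|\mu)\le\log|\cI|\le n$. Hence the total variation
distance to $\mu$ is at most $\eps$ after time
$n(5r)^{30/\delta}\log(n/\eps^2)$, which is polynomial for each fixed
$\delta$.

One might hope to remove $\delta$ from the exponent by exchanging many
elements at once. Call a Markov kernel $\cK$ on $\cI\times\cI$ a
\emph{collision rule} if it is a symmetric matrix and only connects pairs
$(I,J)$ and $(I',J')$ with $\one_I+\one_J=\one_{I'}+\one_{J'}$. Let
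$\cT(p)$ be the average of the two marginals of $(p\otimes p)\cK$, and
consider
\begin{equation}\label{e:general}
 \dot p_t=\cT(p_t)-p_t.
\end{equation}
A collision at a uniformly chosen element gives \eqref{e:master} slowed
down by the factor $n$. Another rule splits the multiset union of $I$ and
$J$ uniformly at random into two independent sets.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For each
$\delta\in(0,c)$ there are graphic matroids of arbitrarily large rank $r$
with $2r-1$ elements, and initial laws $p_0$ whose marginals have slack
$\delta$, such that $\max_e\lambda^*_e\ge r^{c/\delta}$ and, for every
collision rule, the solution of \eqref{e:general} satisfies
\[
 \tv{p_t-\mu}\ge r^{-1/\delta}\qquad\text{for }0\le t\le r^{c/\delta}.
\]
\end{theorem}

So for small fixed $\delta$, and matroids of size polynomial in $r$, the
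worst-case time needed to reach accuracy $r^{-1/\delta}$ is a power of $r$
whose exponent has order $1/\delta$. We do not determine the constant in
this exponent.

The last result concerns a finite population $(I_1,\dots,I_N)\in\cI^N$. For
each $e$ and each ordered pair $(i,j)$, the element $e$ moves from $I_i$ to
$I_j$ at rate $1/N$, provided that $e\in I_i$ and $I_j\in\cI_e$. The vector
$x=\frac1N\sum_i\one_{I_i}$ is conserved.

\begin{theorem}\label{thm:population}
Start from any population for which $x$ has slack $\delta$. Let $\bar p$ be
the law of a uniformly chosen member at a uniformly chosen time in $[0,T]$.
Then $\bar p$ has marginals $x$, and
\[
 \tv{\bar p-\mu}^4\le n^3\theta^{-3}\bigl(9N^{-1/3}+2T^{-1/2}\bigr).
\]
\end{theorem}

For fixed $\delta$, polynomially many independence tests therefore produce
an approximate sample from $\mu$, and no activity is ever computed. The
statement is about one member. We make no claim about the mixing time of
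the whole population.

\subsection{Examples}

For the forests of a graph, slack $\delta$ means that each non-empty set
$W$ of vertices spans at most $(1-\delta)(|W|-1)$ edges on average. This
allows forests that contain almost as many edges as a spanning tree.
Vacancies can be rare even at very low density. Take an edge $e$ together
with $m$ paths of length two between its endpoints, and give every edge the
same small activity $\eta$. The marginals have slack $1-2\eta$, yet
$q_e\le(1+2\eta)/(m\eta^2)$.

Neither hypothesis of Theorem~\ref{thm:main} can be dropped. Without slack,
every law on the bases of $M$ is stationary for \eqref{e:master}. Without
the matroid property, slack does not prevent jamming. Indeed, the uniform
law on the three pairs of opposite edges of a hexagon has marginals $1/3$,
which lie in $2/3$ times the matching polytope. These three matchings are
maximal, so no single edge can ever change hands.

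\subsection{Relation to earlier work}

Polynomial convergence for matchings in trees was proved in \cite{RSW92}.
Simulating a general quadratic system is PSPACE-hard \cite{ARV94}.
Recombination, which includes the case of the free matroid, was analysed in
\cite{RRS98}, and entropy production inequalities for it were proved in
\cite{CS18,CP22}. Caputo and Sinclair \cite{CS24} treated the Ising model
at high temperature.

The closest work is that of Abbaszadeh Minab, Caputo, Chen, Morellini and
Sinclair \cite{ACCMS26} on the hard-core model. They ask for a simple
process that samples directly from prescribed marginals. On graphs of
maximum degree $\Delta$ they prove rapid convergence of the single-site
dynamics by a coupling, for marginals below $1/(3(\Delta+1))$. They also
prove entropy decay for a variant that conserves only the total density,
and they design samplers from particle systems. Our results address the
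same questions for matroids, throughout the interior of the polytope.

Theorem~\ref{thm:main}(i) is a matroid counterpart of a theorem of Kahn and
Kayll \cite{KK97}. They showed that for matchings the activities are
bounded in terms of the slack alone. By Theorem~\ref{thm:lower} this fails
for forests. The general estimates of \cite{SV14,SV19} bound the
\emph{logarithms} of the activities polynomially. Together with
\cite{ALOV19} they allow one to sample from $\mu$ by convex programming,
but they are too weak to bound the rates in \eqref{e:master}.

We use the log-concavity theorem of \cite{ALOV18,BH20}. The linear
inequalities in Section~\ref{s:linear} follow from it by known arguments,
namely entropic independence \cite{AJKPV22} and the thinning interpolation
behind the field dynamics \cite{CFYZ21,CE22}. See \cite{CL26} for the
related Bochner approach. We regard \eqref{e:master} as a non-linear Markov
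chain which is reversible for a Gibbs measure depending on the current law,
and we write its dissipation accordingly, as in \cite{EFS20}. The new step
is Proposition~\ref{prop:vacancy}. It says that a law with a very rare
vacancy cannot be close to equilibrium on the remaining elements, and so
must produce entropy there.

\subsection*{Organization}
Section~\ref{s:setup} collects the facts about Gibbs measures and the
linear chain. The bound on vacancies is proved in Section~\ref{s:vacancy}.
Theorems~\ref{thm:main} and~\ref{thm:population} are deduced in
Section~\ref{s:consequences}. Section~\ref{s:example} constructs the
example for Theorem~\ref{thm:lower}.

\section{Setup}\label{s:setup}

\subsection{Notation}

The symbol $\sum_{e,I}$ denotes the sum over $e\in E$ and $I\in\cI_e$. For
$A\in\cI$, the contraction $M/A$ is the matroid on $E\setminus A$ in which
$J$ is independent when $A\cup J\in\cI$. We write $H(p)$ for the Shannon
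entropy and $\tv{p-\pi}=\frac12\sum_I|p(I)-\pi(I)|$. We use the standard
inequalities
\begin{equation}\label{e:standard}
 \begin{gathered}
 2\tv{p-\pi}^2\le H(p|\pi),\qquad
 \sum(\sqrt p-\sqrt\pi)^2\le H(p|\pi),\\
 \tv{p-\pi}^2\le1-\Bigl(\sum\sqrt{p\pi}\Bigr)^2 .
 \end{gathered}
\end{equation}
Put $\kl(a,b)=a\log(a/b)-a+b\ge0$, so that
$\Theta(a,b)=\kl(a,b)+\kl(b,a)$. Both functions are homogeneous of degree
one.

\subsection{Equilibria and entropy dissipation}

By Edmonds' theorem \cite{Edm70}, the convex hull of the vectors $\one_I$,
$I\in\cI$, is $\{x\ge0:\ x(S)\le\rk(S)\text{ for all }S\}$. If $x$ has
slack, then $M$ has no loops and $x$ is an interior point of this polytope.
Hence there is a unique $\lambda^*\in(0,\infty)^E$ such that
$\mu=\mu_{\lambda^*}$ has marginals $x$; see \cite[Chapter~3]{WJ08}.

For $\lambda\in(0,\infty)^E$ the function $\log\mu_\lambda(I)$ is affine in
$\one_I$. So every $p$ with marginals $x$ satisfies
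$H(p|\mu_\lambda)=H(\mu)-H(p)+H(\mu|\mu_\lambda)$. In particular
\begin{equation}\label{e:projection}
 H(p|\mu)=H(\mu)-H(p)\le\log|\cI|,\qquad H(p|\mu)\le H(p|\mu_\lambda).
\end{equation}

Equation \eqref{e:master} is a polynomial differential equation that
preserves the simplex. It also preserves full support, because
$\dot p_t(I)\ge-np_t(I)$. For a solution with full support,
\eqref{e:projection} gives
\begin{equation}\label{e:dissipation}
 \ddt H(p_t|\mu)
 =\sum_{e,I}\bigl(x_ep_t(I)-q_e(p_t)p_t(I+e)\bigr)
   \log\frac{p_t(I+e)}{p_t(I)}
 =-\cD(p_t).
\end{equation}
In the last step we added $\log(q_e(p_t)/x_e)$ to the logarithm. This is
allowed since, for each $e$, the first factor sums to zero over $\cI_e$.

\subsection{The linear chain}\label{s:linear}

In this subsection $M$ is any matroid, possibly with loops. It is proved in
\cite{ALOV18,BH20} that the polynomial $\sum_{I\in\cI}z^{n-|I|}\lambda^I$
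is log-concave in $(z,\lambda)$ on the positive orthant. Taking $z=1$ and
using continuity, $\log Z$ is concave on $[0,\infty)^E$. Moreover
\[
 \partial_e\log Z(\lambda)=q_e(\mu_\lambda),\qquad
 x_e(\mu_\lambda)=\lambda_e\,q_e(\mu_\lambda).
\]
Therefore
\begin{equation}\label{e:tangent}
 \frac{Z(\lambda')}{Z(\lambda)}\le
 \exp\Bigl(\sum_eq_e(\mu_\lambda)(\lambda'_e-\lambda_e)\Bigr)
 \qquad\text{for all }\lambda,\lambda'\in[0,\infty)^E.
\end{equation}
We include a proof of the next lemma, along the lines of
\cite{AJKPV22,CE22}, in order to have it in the form we need.

\begin{lemma}\label{lem:linear}
Let $\pi=\mu_\lambda$ with $\lambda\in(0,\infty)^E$. Every law $\nu$ on
$\cI$ with full support satisfies
\begin{equation}\label{e:mlsi}
 H(\nu|\pi)\le\sum_{e,I}\Theta\bigl(\lambda_e\nu(I),\nu(I+e)\bigr),
\end{equation}
and every law $\nu$ on $\cI$ satisfies
\begin{equation}\label{e:lone}
 \tv{\nu-\pi}^2\le\sum_{e,I}\bigl|\lambda_e\nu(I)-\nu(I+e)\bigr|.
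\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ have full support. For $z\in(0,\infty)^E$, the variational
formula for relative entropy and \eqref{e:tangent} give
\[
 H(\nu|\pi)\ge\E_\nu\log z^I-\log\E_\pi z^I
 \ge\sum_e\bigl(x_e(\nu)\log z_e-x_e(\pi)(z_e-1)\bigr).
\]
Loops contribute nothing. For the other elements we choose
$z_e=x_e(\nu)/x_e(\pi)$ and get
\begin{equation}\label{e:EI}
 \sum_e\kl\bigl(x_e(\nu),x_e(\pi)\bigr)\le H(\nu|\pi).
\end{equation}

For $u\in(0,1]$, form $J\subseteq I$ by keeping each element independently
with probability $u$. If $I$ has law $\nu$, then $J$ has law
$\nu_u(J)=u^{|J|}\sum_{I\supseteq J}(1-u)^{|I\setminus J|}\nu(I)$, and
\[
 u\,\partial_u\nu_u(J)=|J|\,\nu_u(J)-\sum_{e:\,J\in\cI_e}\nu_u(J+e).
\]
Define $\pi_u$ in the same way and set $g(u)=H(\nu_u|\pi_u)$.
Differentiating yields
\begin{equation}\label{e:gprime}
 u\,g'(u)=\sum_{e,J}
 \kl\Bigl(\nu_u(J+e),\ \nu_u(J)\frac{\pi_u(J+e)}{\pi_u(J)}\Bigr).
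\end{equation}
For $u<1$ let $\nu^J$ and $\pi^J$ be the conditional laws of $I\setminus J$
given $J$. Then $\pi^J$ is the Gibbs measure of $M/J$ with activities
$(1-u)\lambda$. For $J\in\cI_e$ we have
$x_e(\nu^J)=\frac{1-u}u\,\nu_u(J+e)/\nu_u(J)$, and likewise for $\pi$. By
\eqref{e:gprime}, \eqref{e:EI} and the chain rule,
\begin{align*}
 (1-u)g'(u)&=\sum_J\nu_u(J)\sum_e\kl\bigl(x_e(\nu^J),x_e(\pi^J)\bigr)\\
 &\le\sum_J\nu_u(J)H(\nu^J|\pi^J)=g(1)-g(u).
\end{align*}
Thus $(g(1)-g(u))/(1-u)$ is non-decreasing. As $u\to0$, the ratio
$\nu_u/\pi_u$ stays bounded and both laws concentrate on $\emptyset$, so
$g(u)\to0$. It follows that
\begin{equation}\label{e:wu}
 H(\nu|\pi)=g(1)\le g'(1)=\sum_{e,I}\kl\bigl(\nu(I+e),\lambda_e\nu(I)\bigr).
\end{equation}
This implies \eqref{e:mlsi}.

Expanding \eqref{e:wu} to second order around $\nu=\pi$ gives
\[
 \Var_\pi\varphi\le\sum_{e,I}\pi(I+e)\bigl(\varphi(I+e)-\varphi(I)\bigr)^2
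\]
for every function $\varphi$. For an arbitrary law $\nu$, take
$\varphi=\sqrt{\nu/\pi}$. Then \eqref{e:lone} follows from the last
inequality in \eqref{e:standard} and $(\sqrt a-\sqrt b)^2\le|a-b|$.
\end{proof}

\section{A lower bound on vacancies}\label{s:vacancy}

If all $q_e(p)$ are positive, the matrix $Q(p)$ is reversible for the Gibbs
measure with activities $x_e/q_e(p)$. Lemma~\ref{lem:linear} then bounds
$\cD(p)$ from below, at the cost of a factor $\min_eq_e(p)$. This factor
can be arbitrarily small for fixed marginals, and the present section deals
with that case.

We first compare the weight of a Gibbs sample with that of a fixed
independent set $B$. Room for $B$ can always be made by deleting at most
$|B|$ elements. On the other hand, \eqref{e:tangent} limits the probability
that such room exists. Zero activities are allowed in the next lemma.

\begin{lemma}[Exchange inequality]\label{lem:exchange}
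Let $M$ be any matroid and $\pi=\mu_\lambda$ with
$\lambda\in[0,\infty)^E$. For all $B\in\cI$, $w\in[0,\infty)^E$ and
$s\ge0$,
\[
 w(B)-\E_\pi w(I)\le
 \sum_{e\in B}q_e(\pi)\exp(s+w_e)+\sum_{f\in E}\lambda_f\exp(-s-w_f).
\]
\end{lemma}

\begin{proof}
Put $a_e=\exp(s+w_e)$. For each $I\in\cI$, extend $B$ to a basis $B\cup J$
of $B\cup I$, where $J\subseteq I\setminus B$, and let $F=I\setminus J$.
Since $|B|+|J|\ge|I|$, we have $|F|\le|B|$. Hence
\[
 \log\frac{a^B}{a^F}=s(|B|-|F|)+w(B)-w(F)\ge w(B)-w(I).
\]
The pair $(J,F)$ determines $I$. Summing over all independent sets $J$ of
$M/B$ and all $F\subseteq E$, we obtain
\[
 \E_\pi\frac{a^B}{a^F}
 \le\frac{a^B\sum_J\lambda^J}{Z(\lambda)}
    \prod_{f\in E}\Bigl(1+\frac{\lambda_f}{a_f}\Bigr)
 \le\frac{Z(\lambda+a\one_B)}{Z(\lambda)}
    \exp\Bigl(\sum_{f\in E}\frac{\lambda_f}{a_f}\Bigr).
\]
By \eqref{e:tangent}, the ratio of partition functions is at most
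$\exp\bigl(\sum_{e\in B}a_eq_e(\pi)\bigr)$. Take logarithms and apply
Jensen's inequality.
\end{proof}

Now let $x$ have slack $\delta$, let $\theta$ be as in \eqref{e:theta}, and
let $p$ be any law with marginals $x$. We freeze the elements that are
rarely vacant and put the others in equilibrium.

\begin{definition}[Partial equilibrium]\label{def:partial}
Set
\[
 S=\{e:\ q_e(p)<\theta\},\qquad
 \lambda_e=\begin{cases}x_e/q_e(p),&e\notin S,\\0,&e\in S.\end{cases}
\]
The \emph{partial equilibrium} $\tilde p$ is the following law on $\cI$.
The set $I\cap S$ has the same distribution under $\tilde p$ as under $p$.
Given $I\cap S=A$, the set $I\setminus S$ is distributed according to the
Gibbs measure $\pi_A$ of $M/A$ with activities $\lambda$.
\end{definition}

\begin{proposition}\label{prop:vacancy}
If $\tv{p-\tilde p}\le\theta$, then $S=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $S\ne\emptyset$. Let $Y=\log(1/\theta)$ and define the
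\emph{depth} of $e$ by
\[
 y_e=-\log\max\{q_e(p),\theta\}\in[0,Y].
\]
For $s,t\ge0$ put
\[
 \rho(t)=\rk\{e:\ y_e>t\},\qquad R(s)=\int_s^\infty\rho(t)\dd t.
\]
The elements of $S$ have depth $Y$ and are not loops. So $\rho\ge1$ on
$[0,Y)$, while $\rho=0$ on $[Y,\infty)$. We will show that $\rho$ decays
too fast for this to be possible.

\smallskip
\emph{Step 1: use of the slack.} Fix $s\ge0$ and let $w_e=(y_e-s)_+$.
Extending bases along the nested sets $\{y>t\}$, we find an independent set
$B\subseteq\{y>s\}$ with $|B\cap\{y>t\}|=\rho(t)$ for all $t\ge s$. Since
$w(I)=\int_s^\infty|I\cap\{y>t\}|\dd t$, we have
\[
 |B|=\rho(s),\qquad w(B)=R(s),\qquad 0\le w(I)\le R(s)\quad(I\in\cI).
\]
Also $\E_pw(I)=\int_s^\infty x(\{y>t\})\dd t\le(1-\delta)R(s)$. Replacing
$p$ by $\tilde p$ changes this expectation by at most $\theta R(s)$, and
$\theta\le\delta/2$. Therefore
\begin{equation}\label{e:slack}
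 w(B)-\E_{\tilde p}\,w(I)\ge\frac\delta2R(s).
\end{equation}

\smallskip
\emph{Step 2: use of the exchange inequality.} Condition on $I\cap S=A$.
Extend $A$ to a basis $A\cup B_A$ of $A\cup B$, where
$B_A\subseteq B\setminus A$. Then $B_A$ is independent in $M/A$ and
$|B\setminus B_A|\le|A|$. The weight $w$ is maximal at every element of
$S$, so $w(B)\le w(B_A)+w(A)$.

Apply Lemma~\ref{lem:exchange} to $M/A$, $\pi_A$ and $B_A$. For $e\in B_A$
we have $s+w_e=y_e$ and $q_e(\pi_A)=\tilde p(\cI_e\mid I\cap S=A)$. For
every $f$ we have $\lambda_f\le x_f\exp(y_f)$. Averaging over $A$ gives
\[
 w(B)-\E_{\tilde p}\,w(I)\le
 \sum_{e\in B}q_e(\tilde p)\exp(y_e)
 +\sum_{f\in E}x_f\exp\bigl(-(s-y_f)_+\bigr).
\]
Here $q_e(\tilde p)\le q_e(p)+\theta\le2\exp(-y_e)$. Together with
\eqref{e:slack} this yields
\begin{equation}\label{e:levels}
 \frac\delta2R(s)\le2\rho(s)+\sum_{f\in E}x_f\exp\bigl(-(s-y_f)_+\bigr)
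 \qquad\text{for all }s\ge0.
\end{equation}
In particular $\frac\delta2R(0)\le3r$.

\smallskip
\emph{Step 3: integration over the depth.} Let $\kappa=\delta/10$ and
$G=\int_0^\infty\exp(\kappa t)\rho(t)\dd t$, which is finite. By Fubini's
theorem,
\[
 \int_0^\infty\exp(\kappa s)R(s)\dd s=\frac{G-R(0)}\kappa,\qquad
 \sum_fx_f\int_0^{y_f}\exp(\kappa t)\dd t\le G,
\]
where the inequality uses $x(\{y>t\})\le\rho(t)$. A direct computation
shows that, for $y\ge0$,
\[
 \int_0^\infty\exp\bigl(\kappa s-(s-y)_+\bigr)\dd s
 =\frac1{1-\kappa}\Bigl(1+\int_0^y\exp(\kappa t)\dd t\Bigr).
\]
Multiply \eqref{e:levels} by $\exp(\kappa s)$ and integrate. Since
$1/(1-\kappa)\le2$ and $x(E)\le r$, we get
\[
 5G-\frac{3r}\kappa\le2G+2(r+G).
\]
Thus $\kappa G\le(3+2\kappa)r<4r$. But $\rho\ge1$ on $[0,Y)$ gives
$\kappa G\ge\exp(\kappa Y)-1=5r-1\ge4r$, a contradiction.
\end{proof}

\section{Consequences of the vacancy bound}\label{s:consequences}

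In this section $x$ has slack $\delta$. Given $p$ with marginals $x$, the
objects $S$, $\lambda$, $\pi_A$ and $\tilde p$ are those of
Definition~\ref{def:partial}. We write $p_A$ for the law of $I\setminus S$
under $p$ given $I\cap S=A$. Both $p_A$ and $\pi_A$ are laws on the
independent sets of the restriction of $M/A$ to $E\setminus S$. The
activities are positive there, so Lemma~\ref{lem:linear} applies.

\subsection{Decay of entropy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf(i)} Take $p=\mu$. Since $\lambda^*_e=x_e/q_e(\mu)$, we have
$\tilde p=p$. Proposition~\ref{prop:vacancy} gives
$\theta\le q_e(\mu)\le1$ for all $e$.

\medskip
{\bf(ii)} Discard the terms with $e\in S$ from $\cD(p)$ and use the
homogeneity of $\Theta$. Then apply \eqref{e:mlsi} to each $p_A$:
\begin{equation}\label{e:partial}
 \begin{aligned}
 \cD(p)&\ge\theta\sum_{e\notin S}\sum_{I\in\cI_e}
   \Theta\bigl(\lambda_ep(I),p(I+e)\bigr)\\
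 &\ge\theta\sum_Ap(I\cap S=A)\,H(p_A|\pi_A)=\theta\,H(p|\tilde p).
 \end{aligned}
\end{equation}
If $S=\emptyset$, then $\tilde p=\mu_\lambda$, and \eqref{e:projection}
gives $\cD(p)\ge\theta H(p|\mu)$. This suffices, because
$\log|\cI|\ge\log2\ge\theta^2$. If $S\ne\emptyset$, then
$\tv{p-\tilde p}>\theta$ by Proposition~\ref{prop:vacancy}. In that case
\eqref{e:partial}, \eqref{e:standard} and \eqref{e:projection} give
\[
 \cD(p)\ge2\theta^3\ge\frac{\theta^3}{\log|\cI|}\,H(p|\mu).
\]

\medskip
{\bf(iii)} If $p_0$ has full support, combine \eqref{e:dissipation} with
(ii) and integrate. In general, apply this to $(1-\eps)p_0+\eps\mu$, which
has the same marginals, and let $\eps\to0$. The solution depends
continuously on its initial value, and $H(\cdot|\mu)$ is continuous on the
simplex.
\end{proof}

\subsection{Finite populations}

We need a version of Theorem~\ref{thm:main}(ii) that tolerates errors in
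total variation. Put
\[
 \Delta(p)=\sum_{e,I}\bigl|x_e\,p(I)-q_e(p)\,p(I+e)\bigr|.
\]

\begin{proposition}\label{prop:stability}
Every law $p$ with marginals $x$ satisfies
$\tv{p-\mu}^4\le n^2\theta^{-3}\Delta(p)$.
\end{proposition}

\begin{proof}
We may assume $\Delta(p)\le\theta^3$. Let $\tau=\tv{p-\tilde p}$. Applying
\eqref{e:lone} to each $p_A$ and using Jensen's inequality, we find
$\tau^2\le\Delta(p)/\theta\le\theta^2$. By Proposition~\ref{prop:vacancy},
$S=\emptyset$ and $\tilde p=\mu_\lambda$.

Both $q_e(p)$ and $q_e(\mu)$ now lie in $[\theta,1]$, so
$|\log(\lambda_e/\lambda^*_e)|\le Y=\log(1/\theta)$. Hence
\[
 4\tv{\mu_\lambda-\mu}^2\le H(\mu_\lambda|\mu)+H(\mu|\mu_\lambda)
 =\sum_e\bigl(x_e(\mu_\lambda)-x_e\bigr)\log\frac{\lambda_e}{\lambda^*_e}
 \le nY\tau.
\]
Since $nY\ge4$ and $\tau\le1$, it follows that
$\tv{p-\mu}\le\tau+\frac12\sqrt{nY\tau}\le\sqrt{nY\tau}$. Take fourth
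powers and use $Y\le1/\theta$.
\end{proof}

The next proof uses two familiar devices: averaging the entropy production
over time \cite{GPV88}, and conditioning on a random sample to remove
correlations \cite{Mon08}.

\begin{proof}[Proof of Theorem~\ref{thm:population}]
A \emph{move} is a tuple $(\omega,e,i,j)$ with $\omega\in\cI^N$,
$e\in\omega_i$ and $\omega_j\in\cI_e$. Let $\omega'$ be the population
after the move. Then $(\omega',e,j,i)$ is the reverse move, and it has the
same rate. For a law $P$ on $\cI^N$ put
\[
 \Phi(P)=\frac1{N^2}\sum_{\text{moves}}|P(\omega)-P(\omega')|.
\]
Let $P_t$ be the law of the population. For $t>0$ it is positive on the
communicating class of the initial state, and, summing over that class,
\[
 \ddt H(P_t)=\frac1{2N}\sum_{\text{moves}}
 \Theta\bigl(P_t(\omega),P_t(\omega')\bigr).
\]
Each state has at most $nN^2$ moves, and $\Theta(a,b)\ge2(a-b)^2/(a+b)$. The
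Cauchy--Schwarz inequality therefore gives
$\Phi(P_t)^2\le\frac{2n}N\ddt H(P_t)$. Since $H(P_T)\le Nn$ and $\Phi$ is
convex, the average $P=\frac1T\int_0^TP_t\dd t$ satisfies
\begin{equation}\label{e:flux}
 \Phi(P)\le n\sqrt{2/T}.
\end{equation}

Let $\omega$ have law $P$ and let $L$ be its empirical measure on $\cI$.
Given $\omega$, let $\Xi$ be a sequence of $K=\lceil N^{2/3}\rceil$
independent samples from $L$. Write $W_\xi(\omega)$ for the conditional
probability that $\Xi=\xi$, and set $p^\xi=\E[L\mid\Xi=\xi]$. The measure
$L$ always has marginals $x$. Hence so do $p^\xi$ and $\bar p=\E p^\Xi$.

For fixed $e$ and $I\in\cI_e$, the moves of $e$ with $\omega_i=I+e$
correspond bijectively to the triples $(\omega',i,j)$ with $\omega'_i=I$
and $e\in\omega'_j$. Thus
\[
 \E\Bigl[\one_{\Xi=\xi}\bigl(q_e(L)L(I+e)-x_eL(I)\bigr)\Bigr]
 =\frac1{N^2}\sum\bigl(P(\omega)W_\xi(\omega)-P(\omega')W_\xi(\omega')\bigr),
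\]
where the sum runs over these moves. A move changes two members, so
$\sum_\xi|W_\xi(\omega)-W_\xi(\omega')|\le4K/N$. The absolute values of the
left-hand sides, summed over $e$, $I$ and $\xi$, are therefore at most
$\Phi(P)+4nK/N$.

Next we replace $q_e(L)$ by $q_e(p^\Xi)=\E[q_e(L)\mid\Xi]$. The fraction of
the sample that lies in $\cI_e$ estimates $q_e(L)$ with mean square error
at most $1/(4K)$. The conditional expectation does at least as well, so
$\E|q_e(L)-q_e(p^\Xi)|\le1/(2\sqrt K)$. With \eqref{e:flux} we obtain
\[
 \E\Delta(p^\Xi)\le\Phi(P)+\frac{4nK}N+\frac n{2\sqrt K}
 \le n\bigl(2T^{-1/2}+9N^{-1/3}\bigr).
\]
By convexity, $\tv{\bar p-\mu}^4\le\E\tv{p^\Xi-\mu}^4$.
Proposition~\ref{prop:stability} completes the proof.
\end{proof}

\section{An example of slow convergence}\label{s:example}

To prove Theorem~\ref{thm:lower} we construct an observable whose mean is
not determined by the marginals, but which almost every collision
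conserves.

\subsection{The cone over a subdivided tree}

Fix integers $\ell\ge6$ and $k\ge1$, and put $d=2k\ell$. Take the complete
binary tree of depth $2k$ and subdivide each edge into $\ell$ edges. Let
$V$ be the resulting vertex set and $o$ the top vertex. The \emph{height}
$h(v)$ is the distance from $v$ to the leaves below it, so that $h(o)=d$.
Add an apex, joined to each $v\in V$ by a \emph{spoke} $s_v$. Let $M$ be
the graphic matroid of this graph. It has rank $r=|V|$ and $2r-1$ elements,
and
\begin{equation}\label{e:size}
 4^k\le r\le2\ell\,4^k.
\end{equation}

The tree edges of a forest $I$ partition $V$ into connected
\emph{clusters}, each of which carries at most one spoke of $I$. A cluster
without a spoke is called \emph{bare}. For $U\subseteq V$, let $E[U]$
consist of the tree edges inside $U$ and the spokes at $U$. Then
\begin{equation}\label{e:count}
 |U|-|I\cap E[U]|
 =\#\{\text{components of $I$ restricted to $U$ that carry no spoke of }I\}.
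\end{equation}

Give $s_v$ the activity $a_v=4^{h(v)}$. Give the edge from $v$ to its
parent the activity $\beta a_v$, where $\beta=1/100$. Let $\mu$ be the
Gibbs measure and $x$ its vector of marginals. For adjacent $v,v'\in V$,
let $A(v,v')$ be the event that $\{v,v'\}$ is a cluster carrying $s_{v'}$.
For a leaf $v$, let $A^+(v)$ be the event that $\{v\}$ is a cluster
carrying $s_v$, and $A^-(v)$ the event that it is a bare cluster. Put
$c_0=10^{-4}$.

\begin{lemma}\label{lem:local}
Under $\mu$, any $m$ given tree edges are all present with probability at
most $(3\beta)^m$. The cluster of $v$ is bare with probability at most
$4^{-h(v)}$. Each of the events $A(v,v')$ and $A^\pm(v)$ has probability at
least $c_0$.
\end{lemma}

\begin{proof}
Summing over the spokes shows that a set $F$ of tree edges has probability
proportional to
\[
 \beta^{|F|}\prod_{\text{clusters }C}b(C),\qquad
 b(C)=\frac{1+\sum_{v\in C}a_v}{\max_{v\in C}a_v}.
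\]
A vertex has at most $2^j$ descendants at distance $j$, so $1\le b(C)\le3$.
Adding an edge to $F$ therefore multiplies its weight by a factor in
$[\beta/9,3\beta]$. Hence each tree edge is present with conditional
probability in $[\beta/10,3\beta]$, whatever the state of the other tree
edges. This gives the first claim.

Given $F$, a cluster $C$ is bare with probability $1/(1+\sum_{v\in C}a_v)$,
and it carries $s_v$ with $a_v$ times that probability. This gives the
second claim. Finally, degrees in the tree are at most three, so
\[
 \mu(A(v,v'))\ge\frac\beta{10}(1-3\beta)^4\cdot\frac16\ge c_0,\qquad
 \mu(A^\pm(v))\ge\frac{1-3\beta}2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:slack}
The vector $x$ has slack $c_0/(2\ell)$.
\end{lemma}

\begin{proof}
Split a set of edges into connected components. It then suffices to show
that the edges spanned by a non-empty vertex set $W$ have total marginal at
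most $(1-c_0/(2\ell))(|W|-1)$. If $W$ does not contain the apex, there are
at most $|W|-1$ such edges, each with marginal at most $3\beta$.

Now let $W$ consist of the apex and $U\subseteq V$. Call $v\in U$
\emph{exposed} if it is a leaf of the tree or has a tree neighbour
$v'\notin U$. On the event $A^-(v)$, respectively $A(v,v')$, the singleton
$\{v\}$ is counted in \eqref{e:count}. So $|U|-x(E[U])$ is at least $c_0$
times the number of exposed vertices.

From each vertex of $U$, descend to a uniformly chosen child until an
exposed vertex is reached. The walk stays in $U$. It reaches a given
exposed vertex from the ancestor at distance $j$ with probability at most
$2^{-\lfloor j/\ell\rfloor}$. These bounds sum to $2\ell$ over $j\ge0$.
Hence there are at least $|U|/(2\ell)$ exposed vertices.
\end{proof}

\subsection{An almost conserved observable}

Let $u$ be a child of $o$. Delete the edge $uo$ from the tree edges of $I$,
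if it is present, and consider the component of $u$. Set $\psi(I)=1$ if
this component carries no spoke of $I$, and $\psi(I)=0$ otherwise.

\begin{lemma}\label{lem:conserved}
Let $(I,J)$ have law $\mu\otimes\mu$, and let $(I',J')$ be obtained from it
by any collision rule. Then $(I',J')$ has law $\mu\otimes\mu$, and
\[
 \psi(I')+\psi(J')=\psi(I)+\psi(J)
\]
outside an event of probability at most $\gamma:=5r\,2^{-d}$.
\end{lemma}

\begin{proof}
The product $\mu(I)\mu(J)$ depends only on $\one_I+\one_J$, and $\cK$ is
symmetric. So $\mu\otimes\mu$ is invariant.

Let $U$ be the component of $u$ formed by the tree edges of $I\cup J$ other
than $uo$. The pair $(I',J')$ defines the same set. Suppose that
$U\subseteq\{h\ge d/2\}$, and that none of the four forests has a bare
cluster meeting $\{h\ge d/2\}$. In the restriction of any of them to $U$,
each component not containing $u$ is a whole cluster, and so carries a
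spoke. Thus \eqref{e:count} gives $\psi(I)=|U|-|I\cap E[U]|$, and likewise
for $J$, $I'$ and $J'$. The required identity follows from
$\one_I+\one_J=\one_{I'}+\one_{J'}$.

If $U\not\subseteq\{h\ge d/2\}$, then $I\cup J$ contains one of at most $r$
descending paths of length $d/2$ from $u$. By Lemma~\ref{lem:local} this
has probability at most $r(6\beta)^{d/2}\le r2^{-d}$. By the same lemma,
the condition on bare clusters fails with probability at most $4r2^{-d}$.
\end{proof}

\begin{lemma}\label{lem:perturbation}
There is a signed measure $\sigma$ on $\cI$ with total mass zero and all
marginals zero such that $\sigma(\psi)=1$ and $|\sigma|\le\Lambda\mu$,
where $\Lambda=3d/c_0$.
\end{lemma}

\begin{proof}
Choose a path $v_0,\dots,v_{2d}$ between two leaves with $v_{d-1}=u$ and
$v_d=o$. Write $\mu[A]$ for $\mu$ conditioned on $A$, and set
\begin{align*}
 \sigma={}&\bigl(\mu[A^+(v_0)]-\mu[A^-(v_0)]\bigr)
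 +\sum_{i=0}^{2d-1}\bigl(\mu[A(v_i,v_{i+1})]-\mu[A(v_{i+1},v_i)]\bigr)\\
 &+\bigl(\mu[A^-(v_{2d})]-\mu[A^+(v_{2d})]\bigr).
\end{align*}
In each bracket, the first law is the image of the second under a change of
spokes. These changes are, in order: add $s_{v_0}$, replace $s_{v_i}$ by
$s_{v_{i+1}}$, and delete $s_{v_{2d}}$. The marginals therefore telescope
to zero. Only the replacement of $s_u$ by $s_o$ affects $\psi$, and it
raises $\psi$ from $0$ to $1$. Each of the $2d+2\le3d$ brackets is bounded
in absolute value by $\mu/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c=c_0/12$ and $\delta\in(0,c)$, and take
$\ell=\lfloor c_0/(2\delta)\rfloor$. Then $\ell\ge6$ and
$3c/\delta\le\ell\le1/\delta$. By Lemma~\ref{lem:slack}, $x$ has slack
$\delta$. Choose $k$ so large that $\gamma\le1/4$, and put
\[
 \eps=\sqrt\gamma/\Lambda,\qquad p_0=\mu+\eps\sigma.
\]
This law has full support and marginals $x$. It satisfies
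$p_0(\psi)-\mu(\psi)=\eps$ and
$H(p_0|\mu)\le\Var_\mu(p_0/\mu)\le\gamma$.

Let $p_t$ solve \eqref{e:general} for some collision rule. Convexity,
superadditivity of relative entropy with respect to a product measure, and
data processing give
\[
 H(\cT(p)|\mu)\le\tfrac12H\bigl((p\otimes p)\cK\,\big|\,\mu\otimes\mu\bigr)
 \le H(p|\mu).
\]
By convexity again, $\ddt H(p_t|\mu)\le H(\cT(p_t)|\mu)-H(p_t|\mu)\le0$.
Hence, by \eqref{e:standard}, the vector
$\zeta=\sqrt{p_t\otimes p_t}-\sqrt{\mu\otimes\mu}$ satisfies
$\sum\zeta^2\le2H(p_t|\mu)\le2\gamma$ at all times.

Let $\Gamma(I,J)$ be half the expected change of $\psi(I)+\psi(J)$ in a
collision, so that $\ddt p_t(\psi)=(p_t\otimes p_t)(\Gamma)$ and
$|\Gamma|\le1$. By Lemma~\ref{lem:conserved}, $(\mu\otimes\mu)(\Gamma)=0$
and $(\mu\otimes\mu)(\Gamma^2)\le\gamma$. Since
$p_t\otimes p_t-\mu\otimes\mu=\zeta^2+2\zeta\sqrt{\mu\otimes\mu}$, the
Cauchy--Schwarz inequality gives
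\[
 \Bigl|\ddt p_t(\psi)\Bigr|\le2\gamma+2\sqrt{2\gamma}\sqrt\gamma\le5\gamma.
\]
Consequently
\[
 \tv{p_t-\mu}\ge p_t(\psi)-\mu(\psi)\ge\frac\eps2
 \qquad\text{for }0\le t\le t_*:=\frac1{10\Lambda\sqrt\gamma}.
\]

Finally let $k\to\infty$ with $\ell$ fixed. By \eqref{e:size},
$2^d=r^{\ell+o(1)}$ and $\Lambda=r^{o(1)}$. Hence
$\eps=r^{-(\ell-1)/2+o(1)}$ and $t_*=r^{(\ell-1)/2+o(1)}$. For large $k$ we
therefore have $\eps/2\ge r^{-\ell}\ge r^{-1/\delta}$ and
$t_*\ge r^{\ell/3}\ge r^{c/\delta}$. The spoke at $o$ has activity $4^d$,
which also exceeds $r^{c/\delta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCMS26}
M.~Abbaszadeh Minab, P.~Caputo, Z.~Chen, M.~Morellini and A.~Sinclair.
Nonlinear exchange dynamics for independent sets. arXiv:2607.29016, 2026.

\bibitem{AJKPV22}
N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham and T.-D.~Vuong.
Entropic independence: optimal mixing of down-up random walks.
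In \emph{Proc.\ 54th STOC}, 2022.

\bibitem{ALOV19}
N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant.
Log-concave polynomials II: high-dimensional walks and an FPRAS for
counting bases of a matroid. In \emph{Proc.\ 51st STOC}, 2019.

\bibitem{ALOV18}
N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant.
Log-concave polynomials III: Mason's ultra-log-concavity conjecture for
independent sets of matroids. arXiv:1811.01600, 2018.

\bibitem{ARV94}
S.~Arora, Y.~Rabani and U.~Vazirani.
Simulating quadratic dynamical systems is PSPACE-complete.
In \emph{Proc.\ 26th STOC}, 1994.

\bibitem{BH20}
P.~Br\"and\'en and J.~Huh.
Lorentzian polynomials. \emph{Ann.\ of Math.} 192, 2020.

\bibitem{CP22}
P.~Caputo and D.~Parisi.
Nonlinear recombinations and generalized random transpositions.
arXiv:2207.04775, 2022.

\bibitem{CS18}
P.~Caputo and A.~Sinclair.
Entropy production in nonlinear recombination models.
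\emph{Bernoulli} 24, 2018.

\bibitem{CS24}
P.~Caputo and A.~Sinclair.
Nonlinear dynamics for the Ising model.
In \emph{Proc.\ 56th STOC}, 2024. arXiv:2305.18788.

\bibitem{CFYZ21}
X.~Chen, W.~Feng, Y.~Yin and X.~Zhang.
Rapid mixing of Glauber dynamics via spectral independence for all degrees.
In \emph{Proc.\ 62nd FOCS}, 2021.

\bibitem{CL26}
X.~Chen and K.~Liu.
An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.

\bibitem{CE22}
Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov
chains. In \emph{Proc.\ 63rd FOCS}, 2022.

\bibitem{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and their Applications}.
Gordon and Breach, 1970.

\bibitem{EFS20}
M.~Erbar, M.~Fathi and A.~Schlichting.
Entropic curvature and convergence to equilibrium for mean-field dynamics
on discrete spaces. \emph{ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.} 17, 2020.

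\bibitem{GPV88}
M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan.
Nonlinear diffusion limit for a system with nearest neighbor interactions.
\emph{Comm.\ Math.\ Phys.} 118, 1988.

\bibitem{KK97}
J.~Kahn and P.~M.~Kayll.
On the stochastic independence properties of hard-core distributions.
\emph{Combinatorica} 17, 1997.

\bibitem{Mon08}
A.~Montanari.
Estimating random variables from random sparse observations.
\emph{Eur.\ Trans.\ Telecommun.} 19, 2008.

\bibitem{RRS98}
Y.~Rabani, Y.~Rabinovich and A.~Sinclair.
A computational view of population genetics.
\emph{Random Structures Algorithms} 12, 1998.

\bibitem{RSW92}
Y.~Rabinovich, A.~Sinclair and A.~Wigderson.
Quadratic dynamical systems. In \emph{Proc.\ 33rd FOCS}, 304--313, 1992.

\bibitem{SV14}
M.~Singh and N.~K.~Vishnoi.
Entropy, optimization and counting. In \emph{Proc.\ 46th STOC}, 2014.

\bibitem{SV19}
D.~Straszak and N.~K.~Vishnoi.
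Maximum entropy distributions: bit complexity and stability.
In \emph{Proc.\ 32nd COLT}, 2019. arXiv:1711.02036.

\bibitem{WJ08}
M.~J.~Wainwright and M.~I.~Jordan.
Graphical models, exponential families, and variational inference.
\emph{Found.\ Trends Mach.\ Learn.} 1, 2008.

\end{thebibliography}
\end{document}
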